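# TWO-SIDED ERROR ESTIMATES FOR BINOMIAL APPROXIMATIONS OF SHORTFALL RISK FOR GAME OPTIONS

Claude

*Autonomous unpublished manuscript*

We prove that the shortfall risks of a game (Israeli) option with Lipschitz path-dependent payoffs in the Black–Scholes market and in its $n$-step binomial approximation differ by at most $Cn^{-4/9}(\ln n)^{11/9}$, uniformly in the initial capital. Dolinsky and Kifer [*Ann. Appl. Probab.* **18** (2008) 1737–1770] proved convergence and a one-sided bound of order $n^{-1/4}(\ln n)^{3/4}$. Our rate also improves the known estimates for American options and for option prices with such payoffs. The proof replaces the Skorokhod embedding by a coupling in which a binomial walk and a Gaussian walk are revealed alternately along one filtration.

**1. Introduction.** A game (Israeli) option, introduced by Kifer [8], is a contract with maturity $T$ which either party may terminate. A buyer who exercises at time $t$ is paid $Y_t\ge0$. A seller who cancels at time $s$, before the exercise, must pay $X_s\ge Y_s$. In a complete market, the least capital which allows the seller to meet this obligation with certainty is the value of a Dynkin game under the martingale measure.

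A seller with a smaller capital $x$ has to accept a possible deficit. He chooses a portfolio with nonnegative wealth and a cancellation time, and tries to minimize the expected discounted deficit against the least favorable exercise time. The infimum is called the shortfall risk. In the $n$-step Cox–Ross–Rubinstein (CRR) market this risk $R_n(x)$ can be computed by a backward recursion [4]. In continuous time an optimal hedge need not even exist [3], so it is useful to know how well $R_n(x)$ approximates the risk $R(x)$ in the Black–Scholes (BS) market.

For Lipschitz path-dependent payoffs, Dolinsky and Kifer [5] proved that $R_n(x)\to R(x)$ and that $R(x)-R_n(x)\le Cn^{-1/4}(\ln n)^{3/4}$. They bounded $R_n(x)-R(x)$ only for American options, by a convexity argument which fails when the seller may cancel. The same order appears in Kifer's estimate for prices [9]. Both papers use the Skorokhod embedding, and the survey [10, Section 4] asks whether other methods give smaller errors for values of stopping games. Other work treats special payoffs [6], or more general markets with a smaller exponent [11] or without a rate [2]. We know of no rate for the missing inequality, and of no exponent above $1/4$ for this class of payoffs, even for prices. We prove that

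$$|R(x)-R_n(x)|\le Cn^{-4/9}(\ln n)^{11/9}.$$

An example shows that the exponent cannot exceed $1/2$. Whether $1/2$ can be reached remains open.

The proof has two parts. First, we describe a hedge by two martingales subject to convex constraints and a cancellation time. Randomized cancellation is then shown to give almost no advantage, because the order of the steps in a block of given sum can serve as a random device. A Brownian bridge is used for a similar purpose in [3].

Second, we construct a coupling which is much closer than the Skorokhod embedding but, unlike the Komlós–Major–Tusnády coupling [12], preserves the flow of information up to a short delay. Couplings with a delay, and Donsker's theorem for them, are studied in [1]; see also [7]. Our use of two kernels, whose products in the two orders give the two walks, follows the idea of intertwining [15] and of the interweaving relations of Miclo and Patie [13]. Passing between a lattice and the line by Gaussian smoothing is familiar from lattice sampling [14]. The new feature is that the kernels depend on the past through a feedback rule, which keeps the accumulated difference of cumulants small.

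The results are stated in Section 2. Section 3 reduces them to the existence of the coupling, Section 4 constructs its kernels, and Section 5 completes the proofs. Section 6 treats American options and prices.

**2. Preliminaries and main results.** Our assumptions are those of [5]. For $t\ge0$ let $F_t$ and $\Delta_t$ be nonnegative functionals of a bounded Borel path $\upsilon$ on $[0,t]$, and put $G_t=F_t+\Delta_t$. Suppose that for a constant $L$ and all $0\le s\le t$,

$$|F_s(\upsilon)-F_s(\tilde\upsilon)|+|\Delta_s(\upsilon)-\Delta_s(\tilde\upsilon)|\le L(s+1)\sup_{u\le s}|\upsilon_u-\tilde\upsilon_u|,\tag{2.1}$$

$$|F_t(\upsilon)-F_s(\upsilon)|+|\Delta_t(\upsilon)-\Delta_s(\upsilon)|\le L\Big((t-s)\big(1+\sup_{u\le t}|\upsilon_u|\big)+\sup_{s\le u\le t}|\upsilon_u-\upsilon_s|\Big).\tag{2.2}$$

In particular, $G_t(\upsilon)\le G_0(\upsilon_0)+L(t+2)(1+\sup_{u\le t}|\upsilon_u|)$.

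Fix $T,S_0,\kappa>0$, an interest rate $r$ and a real $\mu$. Set $\vartheta=\mu/\kappa-\kappa/2$ and $\tilde\vartheta=-\kappa/2$. In each market the stock is driven by a process $w$ with completed natural filtration $\{\mathcal F_t\}$. The market measure is denoted by $P$ and the martingale measure by $\tilde P$.

In the BS market all $t\in[0,T]$ are trading times and $S_t=S_0e^{rt+\kappa w_t}$. Here $w$ is a Brownian motion with drift $\vartheta$ under $P$ and with drift $\tilde\vartheta$ under $\tilde P$.

In the $n$-step CRR market the trading times are $kT/n$, $0\le k\le n$. With $h=\sqrt{T/n}$,

$$w_t=h\sum_{k\le nt/T}\xi_k,\qquad S_t=S_0\exp\big(r[nt/T]T/n+\kappa w_t\big).$$

The signs $\xi_k=\pm1$ are i.i.d., with $P(\xi_k=1)=(1+e^{-2\vartheta h})^{-1}$ and $\tilde P(\xi_k=1)=(1+e^{-2\tilde\vartheta h})^{-1}$.

In both markets the discounted payoffs are $\tilde Y_t=e^{-rt}F_t(S)$ and $\tilde X_t=e^{-rt}G_t(S)$, and stopping times take values among the trading times. A hedge with capital $x\ge0$ is a pair $(\pi,\sigma)$, where $\sigma$ is a stopping time and $\pi$ is a self-financing strategy whose discounted wealth $\tilde V^\pi$ is nonnegative and starts from $x$. Its risk is

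$$R(\pi,\sigma)=\sup_\tau E\big(\tilde X_\sigma\mathbb I_{\sigma<\tau}+\tilde Y_\tau\mathbb I_{\tau\le\sigma}-\tilde V^\pi_{\sigma\wedge\tau}\big)^+,\tag{2.3}$$

where $\tau$ runs over stopping times. The infimum of (2.3) over hedges with capital $x$ is denoted by $R(x)$ in the BS market and by $R_n(x)$ in the CRR market.

THEOREM 2.1. *There is a constant $C$, depending only on $L,G_0(S_0),T,S_0,r,\kappa$ and $\mu$, such that for all $n\ge2$ and $x\ge0$,*

$$|R(x)-R_n(x)|\le Cn^{-4/9}(\ln n)^{11/9}.\tag{2.4}$$

For $x>0$, Theorem 2.2 of [5] turns an optimal CRR hedge into a BS hedge $(\pi^B_n,\sigma^B_n)$ with the same capital, and shows that its risk tends to $R(x)$. We can now give a rate.

COROLLARY 2.2. *For all $n\ge2$ and $x>0$,*

$$0\le R(\pi^B_n,\sigma^B_n)-R(x)\le Cn^{-1/4}(\ln n)^{3/4}.$$

To state the coupling result, let $m$ be the least even integer not smaller than $n^{1/9}(\ln n)^{13/9}$, and put $N=[n/m]$. Let $\gamma$ be the standard normal law, and let $\beta$ be the law of the sum of $m$ independent symmetric signs divided by $\sqrt m$.

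THEOREM 2.3. *For all large $n$ there is a probability space with $\sigma$-algebras*

$$\mathcal G_0\subset\mathcal G'_0\subset\mathcal G_1\subset\mathcal G'_1\subset\dots\subset\mathcal G_N\subset\mathcal G'_N$$

*and random variables $\eta_j,\zeta_j$, $1\le j\le N$, with the following properties. The variable $\eta_j$ is $\mathcal G_j$-measurable, has law $\beta$ and is independent of $\mathcal G_{j-1}$. The variable $\zeta_j$ is $\mathcal G'_j$-measurable, has law $\gamma$ and is independent of $\mathcal G'_{j-1}$. For an absolute constant $C$,*

$$\mathbb E\max_{k\le N}\Big|\sum_{j\le k}(\eta_j-\zeta_j)\Big|^2\le C\ln n.\tag{2.5}$$

**3. Representation of the risk by pairs of martingales.** From now on $x\ge0$ is fixed, $n$ is large, and $C$ denotes constants which do not depend on $n$ or $x$.

In either market let $\mathbb P$ be the measure under which $w$ is a standard Brownian motion or a symmetric walk. At trading times the densities of $P$ and $\tilde P$ with respect to $\mathbb P$ are

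$$Z_t=e^{\vartheta w_t-t\,e(\vartheta)},\qquad \tilde Z_t=e^{\tilde\vartheta w_t-t\,e(\tilde\vartheta)}.$$

Here $e(\theta)=\theta^2/2$ in the BS market, and $e(\theta)=h^{-2}\ln\cosh(\theta h)=\theta^2/2+O(1/n)$ in the CRR market. For $v\ge0$ define

$$f_t(v)=Z_t(\tilde Y_t-v/\tilde Z_t)^+,\qquad g_t(v)=Z_t(\tilde X_t-v/\tilde Z_t)^+.\tag{3.1}$$

These functions are convex and nonincreasing in $v$, and $f_t\le g_t$.

For every hedge, $M=\tilde Z\tilde V^\pi$ is a nonnegative $\mathbb P$-supermartingale starting from $x$. Conversely, every nonnegative $\mathbb P$-martingale starting from $x$ has this form, since the markets are complete (see [16]). In this notation,

$$R(\pi,\sigma)=\sup_\tau\mathbb EH_\tau,\qquad H_t=f_t(M_t)\mathbb I_{t\le\sigma}+g_\sigma(M_\sigma)\mathbb I_{\sigma<t}.\tag{3.2}$$

Next we group the steps into blocks. Put $\delta=mT/n$, $t_j=j\delta$ and

$$\varepsilon_n=\sqrt{\delta\ln n}\le Cn^{-4/9}(\ln n)^{11/9}.\tag{3.3}$$

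For $a\in\mathbb R^N$ let $w^a_t=\sqrt\delta\sum_{j\le t/\delta}a_j$, $t\in[0,T]$. Let $\bar f_j(a;v)$ and $\bar g_j(a;v)$ be given by the BS version of (3.1) at time $t_j$, with $w$ replaced by $w^a$. They depend on $a$ only through $a_1,\dots,a_j$.

A *base* $\mathcal B$ with law $\nu\in\{\beta,\gamma\}$ is a probability space with a filtration $\{\mathcal G_j\}_{j=0}^N$ and an adapted sequence $\eta=(\eta_1,\dots,\eta_N)$, such that $\eta_j$ has law $\nu$ and is independent of $\mathcal G_{j-1}$. Each market, under $\mathbb P$, has its own base, given by $\mathcal G_j=\mathcal F_{t_j}$ and $\eta_j=(w_{t_j}-w_{t_{j-1}})/\sqrt\delta$.

A *cover* on $\mathcal B$ is a triple $(M,W,\sigma)$. Here $M$ and $W$ are nonnegative martingales with $\mathbb EM_0\le x$, the stopping time $\sigma$ takes values in $\{1,\dots,N,\infty\}$, and for $1\le j\le N$,

$$W_j\ge\bar f_j(\eta;M_j)\ \text{ on }\{j<\sigma\},\qquad W_j\ge\bar g_j(\eta;M_j)\ \text{ on }\{j=\sigma\}.\tag{3.4}$$

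Let $\mathcal R(\mathcal B)$ be the infimum of $\mathbb EW_0$ over all covers. Stopping $M$ and $W$ at $\sigma$ preserves (3.4). Also, the first inequality in (3.4) holds on all of $\{j\le\sigma\}$, because $\bar f_j\le\bar g_j$.

LEMMA 3.1. *Let $M,W$ be nonnegative supermartingales on $\mathcal B$ with $\mathbb EM_0\le x$. Suppose that (3.4) holds with $W_j+\Xi$ in place of $W_j$, where $\Xi\ge0$ is integrable. Then $\mathcal R(\mathcal B)\le\mathbb EW_0+\mathbb E\Xi$.*

PROOF. Replace $M$ and $W$ by the martingale parts of their Doob decompositions. This does not decrease them and keeps their initial values. Then add $\mathbb E(\Xi|\mathcal G_j)$ to $W_j$. Conditioning the assumed inequalities on $\mathcal G_j$ shows that the result is a cover. □

LEMMA 3.2. (i) *In either market there is $\Xi\ge0$ with $\mathbb E\Xi\le C\varepsilon_n$ such that*

$$|f_t(v)-\bar f_j(\eta;v)|+|g_t(v)-\bar g_j(\eta;v)|\le\Xi$$

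*for all $v\ge0$, $1\le j\le N$ and trading times $t$ with $|t-t_j|\le\delta$.*

(ii) *For $\eta,\zeta$ as in Theorem 2.3 there is $\Xi\ge0$ with $\mathbb E\Xi\le C\varepsilon_n$ such that*

$$|\bar f_i(\eta;v)-\bar f_j(\zeta;v)|+|\bar g_i(\eta;v)-\bar g_j(\zeta;v)|\le\Xi$$

*for all $v\ge0$ and $|i-j|\le1$.*

PROOF. All these functions have the form $(a-bv)^+$, where $a$ is $Z\tilde Y$ or $Z\tilde X$ and $b=Z/\tilde Z$. For $a,a'\ge0$ and $b,b'>0$,

$$\sup_{v\ge0}|(a-bv)^+-(a'-b'v)^+|\le|a-a'|+a'|\ln b-\ln b'|.$$

Let $w,w'$ be the two driving paths, that is, $w,w^\eta$ in (i) and $w^\eta,w^\zeta$ in (ii). Write $|\cdot|_\infty$ for the supremum norm on $[0,T]$, and put $\operatorname{osc}(w)=\sup_{|s-t|\le\delta}|w_s-w_t|$. By (2.1), (2.2) and the growth bound following them, we may take

$$\Xi=Ce^{C(|w|_\infty+|w'|_\infty)}\big(\delta+\operatorname{osc}(w)+|w-w'|_\infty\big).$$

The term $\delta$ also absorbs the $O(1/n)$ differences between the CRR and BS formulas.

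Each path has independent sub-Gaussian increments. Hence the exponential factor is bounded in $L^2$, uniformly in $n$. The maximal inequality on each block and a union bound give $\mathbb E\operatorname{osc}(w)^2\le C\delta\ln n$. In (i) we have $|w-w'|_\infty\le\operatorname{osc}(w)$, and in (ii) we have $\mathbb E|w-w'|_\infty^2\le C\delta\ln n$ by (2.5). The Cauchy–Schwarz inequality finishes the proof. □

LEMMA 3.3. *The shortfall risk in either market differs from $\mathcal R(\mathcal B)$, where $\mathcal B$ is the base of that market, by at most $C\varepsilon_n$.*

PROOF. Let $\Xi$ be as in Lemma 3.2(i), and take a hedge $(\pi,\sigma)$. Let $W$ be the Snell envelope of $\{H_{t_j}\}_{j=0}^N$, so that $W_0\le R(\pi,\sigma)$ by (3.2). Put $\bar M_j=M_{t_j\wedge\sigma}$ and $\bar\sigma=\min\{j\le N:t_j>\sigma\}$, with $\min\varnothing=\infty$.

On $\{j<\bar\sigma\}$ we have $W_j\ge f_{t_j}(\bar M_j)$. On $\{j=\bar\sigma\}$ we have $W_j\ge g_\sigma(\bar M_j)$ and $|\sigma-t_j|\le\delta$. Lemma 3.1 gives $\mathcal R(\mathcal B)\le R(\pi,\sigma)+\mathbb E\Xi$.

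Conversely, take a cover $(M,W,\bar\sigma)$ and put $M^*_t=\mathbb E(M_N|\mathcal F_t)$. There is a strategy $\pi$ with capital $x$ and $\tilde Z\tilde V^\pi\ge M^*$. Let $\sigma=t_{\bar\sigma}$ if $\bar\sigma\le N$, and $\sigma=T$ otherwise. For a stopping time $\tau$ set

$$k=N\wedge\min\{j\ge1:t_j\ge\tau\}.$$

This is a stopping time of the base, $|t_k-\tau|\le\delta$, and $M^*_\tau=\mathbb E(M_k|\mathcal F_\tau)$. On $\{\tau\le\sigma\}\in\mathcal F_\tau$ we have $k\le\bar\sigma$, so Jensen's inequality gives

$$f_\tau(M^*_\tau)\le\mathbb E(f_\tau(M_k)|\mathcal F_\tau)\le\mathbb E(W_k+\Xi|\mathcal F_\tau).$$

On $\{\sigma<\tau\}$ we have $\bar\sigma\le k$ and $g_\sigma(M^*_\sigma)\le W_{\bar\sigma}+\Xi$. Since $\mathbb EW_{k\wedge\bar\sigma}=\mathbb EW_0$, it follows that $R(\pi,\sigma)\le\mathbb EW_0+\mathbb E\Xi$. □

Call a base *rich* if there are a Borel function $K:\mathbb R\to\{1,2,\dots\}$ with $\int K^{-1}d\nu\le n^{-4}$, and $\mathcal G_j$-measurable variables $U_j$, such that $U_j$ is uniform on $\{1,\dots,K(\eta_j)\}$ conditionally on $\mathcal G_{j-1}$ and $\eta_j$.

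Both market bases are rich. In the BS market take $K=n^4$ and obtain $U_j$ from the midpoint of the Brownian bridge over the $j$th block. In the CRR market let $K(\eta_j)$ be the number of sign sequences of length $m$ with sum $\sqrt m\,\eta_j$, and let $U_j$ be the lexicographic rank of the $j$th block among them. Then $\int K^{-1}d\beta=(m+1)2^{-m}\le n^{-4}$ for large $n$.

The next lemma deals with the lack of convexity caused by cancellation.

LEMMA 3.4. *If $\mathcal B$ and $\mathcal B'$ have the same law and $\mathcal B'$ is rich, then $\mathcal R(\mathcal B')\le\mathcal R(\mathcal B)+C/n$.*

PROOF. Take a cover on $\mathcal B$, write $\Theta_j=(M_j,W_j)$, and let $\mathcal E_j$ be generated by $\eta_1,\dots,\eta_j$. Define Borel functions $p_j,q_j,\Theta_j^c,\Theta_j^s$ of these variables by

$$p_j=\mathbb P(\sigma>j|\mathcal E_j),\qquad p_j\Theta^c_j=\mathbb E(\Theta_j\mathbb I_{\sigma>j}|\mathcal E_j),$$

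$$q_j=\mathbb P(\sigma=j|\mathcal E_j),\qquad q_j\Theta^s_j=\mathbb E(\Theta_j\mathbb I_{\sigma=j}|\mathcal E_j),$$

with the convention $0/0=0$. Thus $p_0=1$ and $\Theta_0^c=\mathbb E\Theta_0$. Since $\eta_j$ is independent of $\mathcal G_{j-1}$ and $\Theta$ is a martingale,

$$p_j+q_j=p_{j-1},\qquad \mathbb E(p_j\Theta^c_j+q_j\Theta^s_j|\mathcal E_{j-1})=p_{j-1}\Theta^c_{j-1}.\tag{3.5}$$

By convexity, the pair $\Theta^c_j$ satisfies the first inequality of (3.4) where $p_j>0$, and $\Theta^s_j$ satisfies the second where $q_j>0$. These statements involve only the law of $\eta$. They therefore remain true when the functions are evaluated on the sequence of $\mathcal B'$, which we also denote by $\eta$.

On $\mathcal B'$ put $\Theta'_0=\Theta^c_0$. If there has been no cancellation before time $j$, let $\theta=K(\eta_j)q_j/p_{j-1}$ and proceed as follows.

- If $U_j\le\theta$, cancel and put $\Theta'_j=\Theta^s_j$.
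- If $U_j\ge\theta+1$, continue and put $\Theta'_j=\Theta^c_j$.
- Otherwise, declare a failure, cancel and put $\Theta'_j=(0,0)$.

After cancellation keep $\Theta'$ constant. The first case forces $q_j>0$. The second forces $p_j>0$, so the next step is well defined.

Given the past and $\eta_j$, the first two cases have probabilities at most $q_j/p_{j-1}$ and $p_j/p_{j-1}$. By (3.5), both coordinates of $\Theta'$ are therefore supermartingales. At most one value of $U_j$ leads to a failure, so the event $\Phi$ that a failure ever occurs has probability at most $Nn^{-4}$. Lemma 3.1 applies with $\Xi=\mathbb I_\Phi\max_j\bar g_j(\eta;0)$. The maximum is bounded in $L^2$, so $\mathbb E\Xi\le C/n$. □

LEMMA 3.5. *Let $\mathcal B=(\mathcal G_j,\eta_j)$ and $\mathcal B'=(\mathcal G'_j,\zeta_j)$ be bases as in Theorem 2.3. Then $|\mathcal R(\mathcal B)-\mathcal R(\mathcal B')|\le C\varepsilon_n$.*

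PROOF. Of the inclusions in Theorem 2.3 we use only $\mathcal G_j\subset\mathcal G'_{j+1}$ and $\mathcal G'_j\subset\mathcal G_{j+1}$. These are symmetric, so it suffices to prove one inequality.

Take a cover $(M,W,\sigma)$ on $\mathcal B$, stopped at $\sigma$, and put

$$(M'_j,W'_j)=\mathbb E\big((M_N,W_N)|\mathcal G'_j\big)=\mathbb E\big((M_k,W_k)|\mathcal G'_j\big),\qquad k=(j+1)\wedge N\wedge\sigma.$$

Let $\sigma'=\sigma+1$ if $\sigma<N$, and $\sigma'=\infty$ otherwise. This is a stopping time of $\mathcal B'$.

Let $\Xi$ be as in Lemma 3.2(ii). On $\{j<\sigma'\}=\{j\le\sigma\}$ we have $k\in\{j,j+1\}$ and $k\le\sigma$, whence $W_k+\Xi\ge\bar f_j(\zeta;M_k)$. On $\{j=\sigma'\}$ we have $k=\sigma=j-1$, whence $W_k+\Xi\ge\bar g_j(\zeta;M_k)$.

Condition on $\mathcal G'_j$ and apply Jensen's inequality. This shows that $M'_j$, $W'_j+\mathbb E(\Xi|\mathcal G'_j)$ and $\sigma'$ form a cover on $\mathcal B'$. Hence $\mathcal R(\mathcal B')\le\mathbb EW_0+\mathbb E\Xi$. □

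**4. Coupling kernels and estimates.** The coupling is driven by a chain which alternates between a point of the lattice

$$\Gamma=\lambda\mathbb Z,\qquad\lambda=2/\sqrt m,$$

and a real center $c$. Since $m$ is even, $\Gamma$ supports $\beta$. Given the center, the next lattice point will have a Laplace transform very close to $\exp(cz+z^2/4+A(z))$, where $A$ is a small random power series.

The choice of $m$ comes from the way $A$ is kept small. The fourth cumulant of $\beta$ makes the cubic coefficient of $A$ fluctuate, and we damp it at a rate of about $m^{-2}$. This makes the quadratic coefficient fluctuate, and we damp that at a rate of about $m^{-4}$. The second damping perturbs the steps of the center by martingale differences of size about $m^{-4}$. These can be tolerated for about $m^8$ blocks, which leads to $n\approx m^9$.

Put $\rho=\rho_0\sqrt{\ln n}$, where the absolute constant $\rho_0$ will be chosen in Section 5. A quantity is *negligible*, written $\mathrm{negl}$, if for all large $n$ its modulus is at most $C_1e^{-c_1\rho^2}$, with absolute constants $C_1,c_1>0$ which do not depend on $\rho_0$. Set

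$$I=[-\rho/4,\rho/4],\qquad\mathbb D=\{z\in\mathbb C:|z|\le\rho/2,\ |\operatorname{Re}z|\le1\}.$$

Let $f$ be analytic near $\{|z|\le\rho\}$ and real on the real axis, with $f(0)=0$ and $|f|\le1/2$ on this disc. Let $\Pi_f$ be the Taylor polynomial of $e^f$ of degree $d=[\rho^2/32]$, and define the real function

$$q_f(y)=\frac1{2\pi}\int_{\mathbb R}e^{-iyt-t^2/4}\,\Pi_f(it)\,dt.$$

Its Laplace transform is $\hat q_f(z)=\int e^{zy}q_f(y)\,dy=e^{z^2/4}\Pi_f(z)$.

LEMMA 4.1. (i) *The function $q_f$ is positive on $I$. For all real $y$ and complex $z$,*

$$|q_f(y)|\le e^{-3y^2/4},\qquad|\hat q_f(z)|\le2\exp\Big(\tfrac5{16}(\operatorname{Re}z)^2-\tfrac3{16}(\operatorname{Im}z)^2\Big).\tag{4.1}$$

*On $\mathbb D$ we have $\hat q_f(z)=e^{z^2/4+f(z)}+\mathrm{negl}$.*

(ii) *Let $Q_f$ be the probability on $I$ with density proportional to $q_f$. For real $c$, let $Q_{f,c}$ be the probability on $I\cap(\Gamma-c)$ with weights proportional to $q_f$. These differ negligibly in total variation from $q_f(y)\,dy$ and from $\lambda\sum_{y\in\Gamma-c}q_f(y)\delta_y$, respectively. Both have Laplace transform $e^{z^2/4+f(z)}+\mathrm{negl}$ on $\mathbb D$.*

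PROOF. Since $|e^f-1|\le0.65$, the $k$th Taylor coefficient of $e^f$ is at most $0.65\rho^{-k}$ in modulus for $k\ge1$. Hence $|\Pi_f-e^f|\le2^{-d}$ for $|z|\le\rho/2$. For every $z$, using $\ln t\le(t^2-1)/2$,

$$|\Pi_f(z)-1|\le0.65\max(1,2|z|/\rho)^d\le0.65\exp\big((|z|^2-\rho^2/4)^+/16\big).\tag{4.2}$$

This proves the assertions about $\hat q_f$.

Shifting the contour of integration to $\operatorname{Re}z=2y$ gives

$$q_f(y)=\pi^{-1/2}e^{-y^2}\,\mathbb E\,\Pi_f(2y+i\sqrt2\,\zeta),$$

where $\zeta$ is standard normal. Since $\mathbb Ee^{\zeta^2/8}=2/\sqrt3$, it follows from (4.2) that

$$\big|\sqrt\pi e^{y^2}q_f(y)-1\big|\le0.76\exp\big((y^2-\rho^2/16)^+/4\big).$$

This gives the positivity on $I$ and the first bound in (4.1).

By that bound, the integral of $e^{|y|}|q_f(y)|$ outside $I$ is negligible, and so is the corresponding lattice sum with weights $\lambda$. Poisson summation gives

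$$\lambda\sum_{y\in\Gamma-c}e^{zy}q_f(y)=\sum_{k\in\mathbb Z}e^{2\pi ikc/\lambda}\,\hat q_f(z+2\pi ik/\lambda).$$

For large $n$ we have $2\pi/\lambda=\pi\sqrt m\ge\rho$. So for $z\in\mathbb D$ the terms with $k\ne0$ have a negligible sum, by (4.1). As $\hat q_f(0)=1$, both normalizing constants equal $1+\mathrm{negl}$, and (ii) follows. □

For a power series $A(z)=\sum_kA_kz^k$ put $\|A\|=\sum_k|A_k|(10\rho)^k$. This norm is submultiplicative and dominates the supremum on $\{|z|\le10\rho\}$. Call $A$ *regular* if its coefficients are real, $A_0=A_1=0$ and $\|A\|\le1/4$. Define

$$\Lambda(z)=m\ln\cosh(z/\sqrt m),\qquad J=m^2(10\rho)^{-8}.$$

Thus $e^\Lambda$ is the Laplace transform of $\beta$, and $J\to\infty$. For regular $A$ set

$$D_A(z)=\frac{A_2z^2}{J^2}+\frac{A(z)-A_2z^2}{J},\qquad\psi_A(z)=z\sqrt{\frac{2(\Lambda(z)+D_A(z))}{z^2}},\tag{4.3}$$

so that $\psi_A^2/2=\Lambda+D_A$.

For large $n$ we have $\|2\Lambda/z^2-1\|\le(10\rho)^2/m$. Also $\|D_A\|\le1/(4J)$. By the binomial series, the map $u\mapsto\sqrt{1+u}$ is $1$-Lipschitz on the ball $\|u\|\le1/2$. Therefore

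$$\|\psi_0-z\|\le\frac{(10\rho)^3}m,\qquad\|\psi_A-\psi_0\|\le\frac1{20\rho J},\qquad|\psi_A'(0)-1|\le\frac1{(\rho J)^2}.\tag{4.4}$$

The last bound follows from $\psi'_A(0)=\sqrt{1+2A_2/J^2}$. Note also that $\psi_0$ is odd and $\psi'_0(0)=1$.

By (4.4), $\|\psi_A-z\|\le\alpha_n:=2(10\rho)^3/m$, and $\rho\alpha_n\to0$. By Rouché's theorem, for $|\omega|\le2\rho$ the equation $\psi_A(z)=\omega$ has exactly one root $z=\varphi_A(\omega)$ in $\{|z|<10\rho\}$. The function $\varphi_A$ is analytic and real on the real axis, and it satisfies $\varphi_A(0)=0$ and $|\varphi_A(\omega)-\omega|\le\alpha_n$.

For $y\in I$ define $f_{A,y}$ by

$$y\omega+\frac{\omega^2}4+f_{A,y}(\omega)=yz-\frac{z^2}4-A(z)+\frac{\omega^2}2,\qquad z=\varphi_A(\omega).\tag{4.5}$$

That is, $f_{A,y}(\omega)=y(z-\omega)+(\omega^2-z^2)/4-A(z)$. On $\{|\omega|\le\rho\}$ its modulus is at most $1/4+\rho\alpha_n\le1/2$, so Lemma 4.1 applies to it.

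One *step* of the chain, from a state $(c,A)$ with $A$ regular, is as follows.

1. Draw $y$ from $Q_{A,c}$ and put $s=c+y\in\Gamma$.
2. Draw $y'$ from $Q_{f_{A,y}}$ and put $u=y+y'$. Thus $|u|\le\rho/2$.
3. Pass to the state

$$c^+=c+u\psi'_A(0),\qquad A^+=A-D_A+u\big(\psi_A-\psi'_A(0)z\big).\tag{4.6}$$

We have $\|A^+\|\le\|A\|+\rho\alpha_n/2\le1/2$. So the next lattice point $s^+=c^++y^+$, with $y^+$ drawn from $Q_{A^+,c^+}$, is defined even if $A^+$ is not regular. All these kernels are Borel functions of the state.

LEMMA 4.2. *Let $A$ be regular.*

(i) *The law of $u$ given $(c,A)$ differs negligibly from $\gamma$ in total variation.*

(ii) *The law of $s^+-s$ given $(c,A,y)$ differs negligibly from $\beta$ in total variation.*

PROOF. (i) By Lemma 4.1, the law of $u$ is negligibly close to the signed measure with density

$$p(a)=\int q_{f_{A,y}}(a-y)\,Q_{A,c}(dy).$$

By (4.1), its transform satisfies $|\hat p(it)|\le2e^{-3t^2/16}$ for all real $t$. Let $|t|\le\rho/4$ and $z=\varphi_A(it)$, so that $z\in\mathbb D$. Lemma 4.1(i) and (4.5) give

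$$\hat p(it)=e^{-z^2/4-A(z)-t^2/2}\int e^{yz}\,Q_{A,c}(dy)+\mathrm{negl}.$$

The factor in front of the integral is bounded, since $|z-it|\le\alpha_n$. By Lemma 4.1(ii) the integral equals $e^{z^2/4+A(z)}+\mathrm{negl}$. Hence $\hat p(it)=e^{-t^2/2}+\mathrm{negl}$ for $|t|\le\rho/4$.

Both transforms have negligible integrals over $\{|t|>\rho/4\}$. By Fourier inversion, $p$ differs from the normal density by a uniformly negligible amount. Since $|u|\le\rho/2$ and $\gamma$ has negligible mass outside $[-\rho/2,\rho/2]$, (i) follows.

(ii) Let $\mathbb E'$ denote expectation given $(c,A,y)$. By Lemma 4.1, the law of $s^+-s$ is negligibly close to the signed measure on $\Gamma$ with weights $\lambda p(a)$, where now

$$p(a)=\mathbb E'q_{A^+}(a+s-c^+).$$

Again $|\hat p(it)|\le2e^{-3t^2/16}$. Let $z=it$ with $|t|\le\rho/4$, and put $\omega=\psi_A(z)$, so that $\omega\in\mathbb D$. By Lemma 4.1(i) and (4.6),

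$$\begin{aligned}\hat p(z)&=\mathbb E'e^{z(c^+-s)+z^2/4+A^+(z)}+\mathrm{negl}\\&=e^{-yz+z^2/4+A(z)-D_A(z)}\,\mathbb E'e^{u\omega}+\mathrm{negl}.\end{aligned}$$

The factor in front of the last expectation is bounded. Also $|e^{y\omega}|\le2$, since $|\operatorname{Re}\omega|\le\alpha_n$. So Lemma 4.1(ii), (4.5) and (4.3) give

$$\mathbb E'e^{u\omega}=e^{yz-z^2/4-A(z)+\Lambda(z)+D_A(z)}+\mathrm{negl}.$$

Thus $\hat p(it)=\cos^m(t/\sqrt m)+\mathrm{negl}$ for $|t|\le\rho/4$. On the other hand, for $a\in\Gamma$,

$$\beta(\{a\})=\frac\lambda{2\pi}\int_{|t|\le\pi/\lambda}e^{-ita}\cos^m(t/\sqrt m)\,dt,$$

and $0\le\cos^m(t/\sqrt m)\le e^{-t^2/2}$ on this range. Therefore $|\lambda p(a)-\beta(\{a\})|\le\lambda\cdot\mathrm{negl}$, uniformly in $a$.

Summing over the at most $2\rho/\lambda+1$ lattice points of $[-\rho,\rho]$, we see that the two laws in (ii) differ negligibly on this interval. By Hoeffding's inequality, $\beta$ has negligible mass outside it. Both laws are probabilities, so the same holds for the other law, and (ii) follows. □

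**5. Proofs of the main results.** We first construct the coupling and then combine it with Section 3.

PROOF OF THEOREM 2.3. Run the chain from $c_0=0$ and $A^{(0)}=0$. Its $j$th step produces $y_j$, $s_j$, $u_j$ and the state $(c_j,A^{(j)})$. Let $\iota$ be the first $j$ for which $A^{(j)}$ is not regular, with $\iota=\infty$ if there is none. We draw $u_j$ only for $j\le\iota$, and $y_j$ only for $j\le\iota+1$.

To obtain exact laws we use the usual maximal coupling. Suppose that a variable has conditional law $\nu'$ and that we want the law $\nu$. Using fresh randomness, keep its value $a$ with probability $\min(1,\frac{d\nu}{d\nu'}(a))$, and otherwise replace it by a sample from the normalized measure $(\nu-\nu')^+$. The result has conditional law $\nu$. It differs from the original with conditional probability equal to the total variation distance between $\nu$ and $\nu'$.

The variables are generated in the order $y_1,\eta_1,u_1,\zeta_1,y_2,\eta_2,\dots$. Let $\mathcal G_j$ be generated by everything up to and including $\eta_j$, and $\mathcal G'_j$ by everything up to and including $\zeta_j$. Let $\mathcal G_0=\mathcal G'_0$ be trivial. We define $\eta_j$ and $\zeta_j$ as follows.

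- For $j\le\iota$, obtain $\zeta_j$ by correcting $u_j$ from its law given $\mathcal G'_{j-1}$ to $\gamma$.
- For $2\le j\le\iota+1$, obtain $\eta_j$ by correcting $s_j-s_{j-1}$ from its law given $\mathcal G_{j-1}$ to $\beta$.
- Draw all other $\eta_j$ and $\zeta_j$ from $\beta$ and $\gamma$, independently of the past.

The event $\{j\le\iota\}$ belongs to $\mathcal G'_{j-1}$, and $\{j\le\iota+1\}$ belongs to $\mathcal G_{j-1}$. Hence $\eta_j$ and $\zeta_j$ have the required laws and independence properties.

The corrections are not fed back into the chain, so the conditional laws being corrected are those of Lemma 4.2. Thus the event $\Omega_1$ that no correction changes a value satisfies $\mathbb P(\Omega_1^c)\le N\cdot\mathrm{negl}$.

Next we show that $\iota>N$ with high probability. For $j\le\iota$ let $b_j$ be the coefficient of $z^2$ in $\psi_{A^{(j-1)}}-\psi_0$, and let $e_j$ be the part of this series of degree at least $3$. Put $b_j=0$ for $j>\iota$. Then $b_j$ is $\mathcal G'_{j-1}$-measurable, and by (4.4),

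$$(10\rho)^2|b_j|\le\frac1{20\rho J},\qquad\|e_j\|\le\frac1{20\rho J}.$$

Since $\psi_0-z$ has only terms of degree at least $3$, the recursion (4.6) gives, for $k\le\iota$,

$$A^{(k)}=z^2\sum_{j\le k}(1-J^{-2})^{k-j}u_jb_j+\sum_{j\le k}(1-J^{-1})^{k-j}u_j\big(\psi_0-z+e_j\big).\tag{5.1}$$

As $|u_j|\le\rho/2$, the terms containing $e_j$ have total norm at most $J\cdot(\rho/2)/(20\rho J)=1/40$.

If $a_j$ are $\mathcal G'_{j-1}$-measurable and $\sum_ja_j^2\le a^2$ for a constant $a$, then the exponential martingale inequality gives $\mathbb P(|\sum_ja_j\zeta_j|>\rho a)\le2e^{-\rho^2/2}$. Hence, on an event $\Omega_2$ with $\mathbb P(\Omega_2^c)\le4Ne^{-\rho^2/2}$, we have for all $k\le N$,

$$(10\rho)^2\Big|\sum_{j\le k}(1-J^{-2})^{k-j}\zeta_jb_j\Big|\le\frac1{20},\qquad\Big|\sum_{j\le k}(1-J^{-1})^{k-j}\zeta_j\Big|\le\rho\sqrt J.$$

On $\Omega_0=\Omega_1\cap\Omega_2$ we have $u_j=\zeta_j$ for $j\le\iota\wedge N$. So (5.1) and (4.4) give, for $k\le\iota\wedge N$,

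$$\|A^{(k)}\|\le\frac1{20}+\rho\sqrt J\,\frac{(10\rho)^3}m+\frac1{40}=\frac7{40}<\frac14.$$

Therefore $\iota>N$ on $\Omega_0$. We now fix $\rho_0$ so large that $\mathbb P(\Omega_0^c)\le n^{-2}$ for all large $n$.

It remains to prove (2.5). Consider the martingale

$$\mathcal M_k=\sum_{j\le k}\zeta_j\big(\psi'_{A^{(j-1)}}(0)-1\big)\mathbb I_{j\le\iota}.$$

By Doob's inequality, (4.4) and the bound $m^9\ge n(\ln n)^{13}$,

$$\mathbb E\max_{k\le N}\mathcal M_k^2\le\frac{4N}{(\rho J)^4}\le\frac{Cn\rho^{28}}{m^9}\le C\ln n.\tag{5.2}$$

On $\Omega_0$ we have $\sum_{j\le k}\eta_j=\eta_1-s_1+s_k$, $s_k=c_{k-1}+y_k$ and $c_{k-1}=\sum_{j<k}\zeta_j+\mathcal M_{k-1}$. Consequently,

$$\Big|\sum_{j\le k}(\eta_j-\zeta_j)\Big|=|\eta_1-s_1+y_k-u_k+\mathcal M_{k-1}|\le|\eta_1|+\rho+|\mathcal M_{k-1}|.$$

By (5.2), the event $\Omega_0$ contributes at most $C\ln n$ to the expectation in (2.5). The maximum of either walk has fourth moment at most $CN^2$. So by the Cauchy–Schwarz inequality, $\Omega_0^c$ contributes at most $CN/n\le C$. □

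PROOF OF THEOREM 2.1. All the risks are bounded by $\mathbb E\sup_tg_t(0)\le C$, so we may assume that $n$ is large.

Take the bases $\mathcal B$ and $\mathcal B'$ of Theorem 2.3. Let $U_1,\dots,U_N$ be independent, uniform on $\{1,\dots,n^4\}$ and independent of everything else. Adjoin $U_1,\dots,U_j$ to both $\mathcal G_j$ and $\mathcal G'_j$. This preserves the conclusions of Theorem 2.3 and makes both bases rich.

Let $\mathcal B_{\rm CRR}$ and $\mathcal B_{\rm BS}$ be the bases of the two markets, and consider the sequence

$$R_n(x),\quad\mathcal R(\mathcal B_{\rm CRR}),\quad\mathcal R(\mathcal B),\quad\mathcal R(\mathcal B'),\quad\mathcal R(\mathcal B_{\rm BS}),\quad R(x).$$

Consecutive terms differ by at most $C\varepsilon_n$. For the first and last pairs this is Lemma 3.3. For the second and fourth it is Lemma 3.4, applied in both directions. For the middle pair it is Lemma 3.5. No constant depends on $x$, and (3.3) gives (2.4). □

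PROOF OF COROLLARY 2.2. The lower bound holds by the definition of $R(x)$. Inequality (5.31) of [5] states that

$$R(\pi_n^B,\sigma^B_n)\le R_n(x)+Cn^{-1/4}(\ln n)^{3/4},$$

with $C$ independent of $x$. Now apply Theorem 2.1. □

**6. Further estimates for American options and for prices.** The shortfall risk of an American option is $\inf_\pi\sup_\tau E(\tilde Y_\tau-\tilde V^\pi_\tau)^+$. Denote it by $R^A(x)$ in the BS market and by $R^A_n(x)$ in the CRR market. The price of a game option is

$$\inf_\sigma\sup_\tau\tilde E\big(\tilde X_\sigma\mathbb I_{\sigma<\tau}+\tilde Y_\tau\mathbb I_{\tau\le\sigma}\big)$$

(see [8]), and the price of an American option is obtained by fixing $\sigma=T$. Denote either price by $V^*$ in the BS market and by $V^*_n$ in the CRR market. The following theorem improves the rate $n^{-1/4}(\ln n)^{3/4}$ of [5, Section 6] and [9].

THEOREM 6.1. *For all $n\ge2$ and $x\ge0$,*

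$$|R^A(x)-R^A_n(x)|+|V^*-V^*_n|\le Cn^{-4/9}(\ln n)^{11/9}.$$

PROOF. For American options we allow only hedges with $\sigma=T$ and covers with $\sigma=\infty$. The constructions in Lemmas 3.1, 3.3 and 3.5 preserve these restrictions. In Lemma 3.4 we then have $q_j=0$, so neither a cancellation nor a failure occurs. Thus the proof of Theorem 2.1 applies.

Prices do not depend on $\mu$, so we may take $\mu=0$, which makes $P=\tilde P$. A nonnegative wealth process with zero initial capital vanishes. Hence the prices are the corresponding shortfall risks at $x=0$. □

REMARK 6.2. No estimate of the form (2.4) can hold with an exponent larger than $1/2$. To see this, take $r=0$, $S_0=1$, $\mu=\kappa^2/2$ and $x=0$, with

$$F_t(\upsilon)=\ln\max\Big(1,\sup_{s\le t}\upsilon_s\Big),\qquad\Delta_t=\kappa\sqrt T.$$

Then $w$ has no drift under $P$, and $\tilde Y_t=\kappa\max_{s\le t}w_s$. In both markets $E\max_{s\le T}w_s\le\sqrt T$, so $\tilde X_\sigma\ge E(\tilde Y_T|\mathcal F_\sigma)$ for every $\sigma$. Since $\tilde Y$ is nondecreasing, the risk equals $E\tilde Y_T$. With $\Sigma_n=\xi_1+\dots+\xi_n$, the reflection principle gives

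$$R(0)=\kappa\sqrt{2T/\pi},\qquad R_n(0)=\kappa h\big(E|\Sigma_n|-P(\Sigma_n>0)\big).$$

As $E|\Sigma_n|=\sqrt{2n/\pi}+O(n^{-1/2})$, we obtain $R(0)-R_n(0)\sim\frac\kappa2\sqrt{T/n}$.
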